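\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\Large A short proof of quasi-invariance of fractional Gaussian fields\\ under the nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sosoe, Trenberth and Xian proved that the Gaussian measures $\mu_s$, $s>5/2$, are quasi-invariant under the defocusing wave equation on $\T^2$ with any odd power, and on $\T^3$ with a cubic or quintic power. We give a short proof of this theorem by bounding the relative entropy of the transported measure. The inputs are an elementary commutator bound in $L^2$ and one second moment computation. No paraproducts, variational formula or weighted measure are needed. In dimension two the proof works for all $s>1$.
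\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Let $d\in\{2,3\}$ and let $k\ge3$ be an odd integer. This note concerns real solutions of the defocusing nonlinear wave equation
\begin{equation}\label{NLW}
\partial_t u=v,\qquad \partial_t v=\Delta u-u^k
\end{equation}
on the torus $\T^d=(\R/2\pi\Z)^d$, which carries normalized Lebesgue measure. Its conserved energy is
\[
E(u,v)=\frac12\int\big(|\nabla u|^2+v^2\big)+\frac1{k+1}\int u^{k+1}.
\]
Write $\jb n=(1+|n|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $\vec u=(u,v)$. The space $\vec H^\sigma=H^\sigma\times H^{\sigma-1}$ has the norm $\|\vec u\|_{\vec H^\sigma}^2=\|\Lambda^\sigma u\|_{L^2}^2+\|\Lambda^{\sigma-1}v\|_{L^2}^2$.

The initial data are drawn from the law $\mu_s$ of the pair
\begin{equation}\label{series}
u=\sum_{n\in\Z^d}\frac{g_n}{\jb n^{s+1}}e^{in\cdot x},\qquad
v=\sum_{n\in\Z^d}\frac{h_n}{\jb n^{s}}e^{in\cdot x}.
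\end{equation}
Here $g_n,h_n$ are standard complex Gaussians, independent apart from the constraints $g_{-n}=\bar g_n$ and $h_{-n}=\bar h_n$, and $g_0,h_0$ are standard real Gaussians. The measure $\mu_s$ is carried by $\vec H^\sigma$ when $\sigma<s+1-\frac d2$. Let $\Phi(t)$ be the flow of \eqref{NLW}.

\begin{theorem}\label{thm:main}
Suppose that $d=2$, $k\ge 3$ is odd and $s>1$, or that $d=3$, $k\in\{3,5\}$ and $s>\frac52$. Then $\Phi(t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous for every $t\in\R$.
\end{theorem}

For $s>\frac52$ this is the main result of Sosoe, Trenberth and Xian \cite[Theorem 1]{STX}. In both dimensions our hypothesis reads $s>\frac{3d}2-2$. It allows us to fix, for the rest of the paper, a number $\sigma$ with
\begin{equation}\label{sigma}
\max\Big\{s-1,\ \frac s2+\frac d4\Big\}<\sigma<s+1-\frac d2 .
\end{equation}
Note that $s>\sigma>d-1\ge\frac d2$. Let $D_T\subset\vec H^\sigma$ be the set of data that have a solution in $C([0,T];\vec H^\sigma)$. We deduce Theorem~\ref{thm:main} from the following statement, which does not require global existence.

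\begin{theorem}\label{thm:local}
Let $d\in\{2,3\}$, let $k\ge3$ be odd, and let $s>\frac{3d}2-2$ and $T>0$. If $A\subset \vec H^\sigma$ is a Borel set with $\mu_s(A)=0$, then
\[
\mu_s\big(\{\vec u\in D_T:\Phi(T)\vec u\in A\}\big)=0 .
\]
\end{theorem}

After time reversal, this also gives the local result \cite[Theorem 2]{STX}, where $s>3$ is assumed for $d=3$.

\subsection{Motivation and previous literature}

Tzvetkov \cite{T} introduced the method of proving quasi-invariance from Liouville's theorem and an energy estimate. Oh and Tzvetkov \cite{OT} treated the cubic wave equation on $\T^2$ for even integers $s$. The renormalized energy used below is theirs, in the form given for general $k$ in \cite{STX}. Gunaratnam, Oh, Tzvetkov and Weber \cite{GOTW} treated the cubic equation on $\T^3$. They restricted the estimates to bounded sets of $\vec H^\sigma$, following Planchon, Tzvetkov and Visciglia \cite{PTV}, and we do the same.

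The proof in \cite{STX}, which is the only one we know for the full range of $d$, $k$ and $s$, has two long parts. One estimates a commutator by paraproducts and a Taylor expansion of the multiplier. The other constructs a weighted Gaussian measure through a stochastic control problem.

The closest later work is that of Forlano and Tolomeo \cite{FT}. For the cubic equation on $\T^2$, with a mass term, they reach all $s>0$. The idea that the commutator need only be bounded in $L^2$ comes from their paper. They prove that bound in terms of H\"older norms, using paraproducts and the expansion of \cite{STX}.

It is also known that local exponential integrability leads to $L^p$ bounds on transported densities; see Coe and Tolomeo \cite{CT}, Tolomeo and Visciglia \cite{TV}, and earlier Cruzeiro \cite{C} and Ambrosio and Figalli \cite{AF}. Our last step is an entropy version of that argument, in the manner of Yau's method \cite{Y}. Gu and Komorowski \cite{GK} use entropy bounds for a discretization in a similar way to obtain absolute continuity for a perturbed KPZ equation.

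\paragraph{What is simplified.}
\begin{enumerate}
\item Under \eqref{sigma}, the $L^2$ commutator bound follows from the mean value theorem and Young's convolution inequality, for all $k$ and in both dimensions. Since $v$ is independent of $u$, the corresponding term in the energy identity is then an explicit Gaussian integral. This replaces Section 3 of \cite{STX}.
\item On a ball of $\vec H^\sigma$, the remaining terms are controlled by one Sobolev norm of a Wick square. Its low frequencies are bounded and its high frequencies have small variance, so it has all exponential moments, as in Nelson's classical argument \cite{N}. This replaces Section 4 of \cite{STX}.
\item The entropy is computed with respect to the Gaussian measure itself, so no weighted measure has to be constructed or passed to the limit. We use only the convergence of each truncated trajectory, and need no bounds on the truncated flows that are uniform over balls.
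\end{enumerate}

\subsection{Outline of proof of Theorems \ref{thm:main} and \ref{thm:local}}

Put $f(u)=u^k-u$, so that the second equation in \eqref{NLW} becomes $\partial_tv=-\Lambda^2u-f(u)$. Let $\pi_N$ be the projection onto frequencies $|n|\le N$, for integers $N\ge1$. On the finite-dimensional space $V_N=\pi_N\vec H^\sigma$, consider
\begin{equation}\label{trunc}
\partial_tu=v,\qquad \partial_tv=-\Lambda^2u-\pi_Nf(u).
\end{equation}
This system conserves $E$, so it has a global flow $\Phi_N(t)$. Its vector field is divergence free, so $\Phi_N(t)$ preserves Lebesgue measure on $V_N$. The measure $\mu_{s,N}=(\pi_N)_*\mu_s$ has Lebesgue density $Z_N^{-1}\exp(-\frac12\|\vec u\|^2_{\vec H^{s+1}})$.

For $\vec u\in V_N$, define the Wick square, the energy correction and the commutator by
\begin{gather*}
Q_N(u)=(\Lambda^su)^2-\sum_{|n|\le N}\jb n^{-2},\qquad
R_N(\vec u)=\frac12\int f'(u)\,Q_N(u),\\
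G(u)=\Lambda^sf(u)-f'(u)\Lambda^su=\Lambda^s(u^k)-ku^{k-1}\Lambda^su .
\end{gather*}
Along solutions of \eqref{trunc} we have $\pi_Nv=v$, and therefore
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\|\vec u\|_{\vec H^{s+1}}^2=-\int\Lambda^sv\,\Lambda^sf(u),\qquad
\frac{\mathrm d}{\mathrm dt}R_N=\int f'(u)\,\Lambda^su\,\Lambda^sv+\frac12\int f''(u)\,v\,Q_N(u).
\]
Adding these identities gives
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\|\vec u\|_{\vec H^{s+1}}^2+R_N\Big)=W_N,
\qquad
W_N(\vec u):=-\int\Lambda^sv\,G(u)+\frac12\int f''(u)\,v\,Q_N(u).
\end{equation}

Let $B_r$ be the closed ball of radius $r$ about the origin in $\vec H^\sigma$. The one estimate we need is the following. It is proved in Sections \ref{sec:energy} and \ref{sec:exp}.

\begin{proposition}\label{prop:exp}
For every $r>0$ and $\lambda\in\R$,
\[
\sup_N\int_{B_r}\big(e^{\lambda R_N}+e^{\lambda W_N}\big)\dd\mu_{s,N}<\infty .
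\]
\end{proposition}

We also use standard facts about the deterministic flow, which are derived in Appendix~\ref{app}.

\begin{proposition}\label{prop:flow}
\textup{(i)} The set $D_T$ is open and $\Phi(T)$ is continuous on it. For each $\vec u\in D_T$, we have $\Phi_N(t)\pi_N\vec u\to\Phi(t)\vec u$ in $\vec H^\sigma$, uniformly for $t\in[0,T]$.

\textup{(ii)} For $d$ and $k$ as in Theorem \ref{thm:main}, $D_T=\vec H^\sigma$ for every $T>0$.
\end{proposition}

\paragraph{Finishing the proof of Theorem \ref{thm:local}.}
For probability measures $\nu\ll\mu$, let $H(\nu\mid\mu)=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\dd\nu\ge0$ be the relative entropy. If $\nu(B)=1$ and $F$ is bounded on $B$, then Jensen's inequality for $\int\log\big(e^F/\frac{\mathrm d\nu}{\mathrm d\mu}\big)\dd\nu$ gives
\begin{equation}\label{entropy}
\int F\dd\nu\le H(\nu\mid\mu)+\log\int_Be^F\dd\mu .
\end{equation}

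By Proposition \ref{prop:flow}(i), $D_T$ is the union over $r=1,2,\dots$ of the Borel sets
\[
S_r=\{\vec u\in D_T:\ \Phi_N(t)\pi_N\vec u\in B_r\text{ for all }N\ge1\text{ and }t\in[0,T]\}.
\]
Fix $r$ with $m:=\mu_s(S_r)>0$, and let $\nu$ be $\mu_s$ conditioned on $S_r$. It suffices to show that $\Phi(T)_*\nu\ll\mu_s$. For $t\in[0,T]$, set
\[
\nu_N^t=(\Phi_N(t)\pi_N)_*\nu,\qquad h(t)=H(\nu_N^t\mid\mu_{s,N}).
\]
Each $\nu_N^t$ is carried by $B_r$. Since $\nu_N^0\le m^{-1}\mu_{s,N}$, we have $h(0)\le\log\frac1m$, and $\nu_N^0$ has a bounded Lebesgue density $p$ with bounded support.

The density of $\nu_N^t$ is $p\circ\Phi_N(-t)$, because $\Phi_N(t)$ preserves Lebesgue measure. Hence
\[
h(t)=\int_{V_N}p\log p+\log Z_N+\int\frac12\|\vec u\|_{\vec H^{s+1}}^2\dd\nu_N^t .
\]
In particular $h^*:=\max_{[0,T]}h$ is finite, and \eqref{energy} gives
\begin{equation}\label{h}
h(t)=h(0)+\int R_N\dd\nu_N^0-\int R_N\dd\nu_N^t+\int_0^t\!\!\int W_N\dd\nu_N^\tau\dd\tau .
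\end{equation}
Take $\lambda=2(T+2)$, and apply \eqref{entropy} with $B=B_r$ to $F=\pm\lambda R_N$ and $F=\lambda W_N$. By Proposition~\ref{prop:exp}, there is $K\ge0$, independent of $N$, such that
\[
\pm\int R_N\dd\nu_N^\tau\le\frac{h^*+K}{\lambda},\qquad \int W_N\dd\nu_N^\tau\le\frac{h^*+K}{\lambda}\qquad(0\le\tau\le T).
\]
Now \eqref{h} yields $h^*\le\log\frac1m+\frac12(h^*+K)$. Thus $h^*\le C_0:=2\log\frac1m+K$ for every $N$.

Let $F$ be bounded and continuous on $\vec H^\sigma$. Apply \eqref{entropy} to $\nu_N^T$ and $\mu_{s,N}$, and let $N\to\infty$. Proposition \ref{prop:flow}(i) and dominated convergence give
\[
\int F\dd(\Phi(T)_*\nu)\le C_0+\log\int e^F\dd\mu_s .
\]
If $A$ is closed and $\mu_s(A)=0$, take $F=L\max\{0,1-j\operatorname{dist}(\cdot,A)\}$ and let $j\to\infty$. We obtain $L\cdot(\Phi(T)_*\nu)(A)\le C_0$ for every $L>0$, so $(\Phi(T)_*\nu)(A)=0$. Inner regularity extends this to all Borel null sets. \qed

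\paragraph{Finishing the proof of Theorem \ref{thm:main}.}
Theorem \ref{thm:local} and Proposition \ref{prop:flow}(ii) give $\Phi(t)_*\mu_s\ll\mu_s$ for $t>0$. The map $(u,v)\mapsto(u,-v)$ preserves $\mu_s$ and reverses time, so the same holds for $t<0$. Finally, $\mu_s=\Phi(t)_*\Phi(-t)_*\mu_s\ll\Phi(t)_*\mu_s$. \qed

\section{Basic estimates}

Constants implicit in $\lesssim$ depend only on $d,k,s,\sigma$.

\subsection{Products in Sobolev spaces}
Since $\sigma>\frac d2$, the space $H^\sigma$ is an algebra contained in $L^\infty$. Interpolating between these two facts gives
\begin{equation}\label{product}
\|ab\|_{H^\beta}\lesssim\|a\|_{H^\sigma}\|b\|_{H^\beta},\qquad 0\le\beta\le\sigma .
\end{equation}

\subsection{Wiener chaos and hypercontractivity}
A centered real quadratic form $z$ in Gaussian variables satisfies $\|z\|_{L^p}\le(p-1)\|z\|_{L^2}$ for $p\ge2$; see \cite[Theorem 5.10]{J}. Let $X$ be a random vector in a finite-dimensional Hilbert space whose coordinates are of this form, and suppose that $\E\|X\|^2\le\delta^2$. Minkowski's inequality gives $\E\|X\|^p\le(p\delta)^p$ for $p\ge2$, and this also holds for $p=1$. Since $p^p\le e^pp!$, we conclude that
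\begin{equation}\label{chaos}
\E\, e^{\lambda\|X\|}\le\sum_{p\ge0}(e\lambda\delta)^p\le2\qquad\text{if }0\le\lambda\delta\le\frac1{2e}.
\end{equation}

\section{Energy estimate for fractional $s$}\label{sec:energy}

This section deals with the first term of $W_N$.

\begin{lemma}\label{lem:comm}
Every trigonometric polynomial $u$ satisfies $\|G(u)\|_{L^2}\lesssim\|u\|_{H^\sigma}^k$.
\end{lemma}

\begin{proof}
We have
\[
\widehat{G(u)}(n)=\sum_{n_1+\dots+n_k=n}\Big(\jb n^s-\sum_{j=1}^k\jb{n_j}^s\Big)\widehat u(n_1)\cdots\widehat u(n_k).
\]
The summand is symmetric, so it is enough to bound the sum of its absolute values over $|n_1|\ge|n_2|\ge\dots\ge|n_k|$. In this region $|n-n_1|\le k|n_2|$. As $s\ge1$, the mean value theorem gives
\[
\big|\jb n^s-\jb{n_1}^s\big|+\sum_{j\ge2}\jb{n_j}^s\lesssim\jb{n_1}^{s-1}\jb{n_2}\le\jb{n_1}^{\sigma}\jb{n_2}^{s-\sigma},
\]
where the last step uses $\sigma>s-1$. By Young's convolution inequality and $s>\sigma$,
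\[
\|G(u)\|_{L^2}\lesssim\|u\|_{H^\sigma}\Big(\sum_n\jb n^{s-\sigma}|\widehat u(n)|\Big)^{k-1}.
\]
By Cauchy--Schwarz, the last sum is at most $\|u\|_{H^\sigma}\big(\sum_n\jb n^{2s-4\sigma}\big)^{1/2}$. This series converges because $4\sigma-2s>d$, by \eqref{sigma}.
\end{proof}

Under $\mu_{s,N}$, the function $\Lambda^sv$ is a standard Gaussian vector in $\pi_NL^2$, independent of $u$. We enlarge $B_r$ to the set $\{\|u\|_{H^\sigma}\le r\}$, which places no condition on $v$, and integrate in $v$ first. For every $\lambda\in\R$, Lemma \ref{lem:comm} gives
\begin{equation}\label{gauss}
\int_{B_r}\exp\Big(\lambda\int\Lambda^sv\,G(u)\Big)\dd\mu_{s,N}
\le\sup_{\substack{u=\pi_Nu\\ \|u\|_{H^\sigma}\le r}}\exp\Big(\frac{\lambda^2}2\|\pi_NG(u)\|_{L^2}^2\Big)
\le e^{C\lambda^2r^{2k}},
\end{equation}
with $C$ independent of $N$.

\section{Exponential integrability}\label{sec:exp}

The two remaining terms both involve the Wick square.

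\begin{lemma}\label{lem:wick}
For all $r,\lambda>0$,
\[
\sup_N\int_{B_r}\exp\big(\lambda\|Q_N(u)\|_{H^{1-\sigma}}\big)\dd\mu_{s,N}<\infty .
\]
\end{lemma}

\begin{proof}
Let $M<N$. Under $\mu_{s,N}$, the representation \eqref{series} gives
\[
X:=Q_N(u)-Q_M(\pi_Mu)=\sum_{M<\max(|n_1|,|n_2|)\le N}\frac{g_{n_1}g_{n_2}-\E[g_{n_1}g_{n_2}]}{\jb{n_1}\jb{n_2}}\,e^{i(n_1+n_2)\cdot x}.
\]
By Wick's formula,
\[
\E\|X\|_{H^{1-\sigma}}^2\le\delta_M^2:=2\sum_{\max(|n_1|,|n_2|)>M}\frac{\jb{n_1+n_2}^{2-2\sigma}}{\jb{n_1}^2\jb{n_2}^2}.
\]
We claim that this is the tail of a convergent series. Since $\sigma>d-1$ and $d\le3$, we can pick $\theta$ with $d-2<\theta<\min\{2,2\sigma-d\}$. By symmetry we may assume $|n_1|\ge|n_2|$. Then $n=n_1+n_2$ satisfies $|n|\le2|n_1|$, so $\jb{n_1}^{-2}\lesssim\jb{n_2}^{-\theta}\jb n^{\theta-2}$. The full series is therefore bounded by a constant times
\[
\sum_{n_2}\jb{n_2}^{-2-\theta}\sum_n\jb n^{\theta-2\sigma}<\infty .
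\]
This proves the claim, and so $\delta_M\to0$.

Fix $M$ with $\lambda\delta_M\le\frac1{2e}$. For $\vec u\in B_r$ and $M'\le M$, the trigonometric polynomial $Q_{M'}(\pi_{M'}u)$ has $H^{1-\sigma}$ norm at most a constant $C(M,r)$. This settles the case $N\le M$. For $N>M$, the integral is at most
\[
e^{\lambda C(M,r)}\,\E\,e^{\lambda\|X\|_{H^{1-\sigma}}}\le2e^{\lambda C(M,r)},
\]
by \eqref{chaos}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
By \eqref{product}, both $f'(u)$ and $f''(u)v$ are bounded in $H^{\sigma-1}$ for $\vec u\in B_r$. Duality then gives, on $B_r\cap V_N$,
\[
|R_N|+\Big|\int f''(u)\,v\,Q_N(u)\Big|\le C(r)\|Q_N(u)\|_{H^{1-\sigma}} .
\]
The bound for $R_N$ follows from Lemma \ref{lem:wick}. The bound for $W_N$ follows from Lemma \ref{lem:wick}, \eqref{gauss} and the Cauchy--Schwarz inequality.
\end{proof}

\appendix
\section{The deterministic flow}\label{app}

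We include the standard proof of Proposition \ref{prop:flow} for completeness. The system \eqref{NLW} has the integral form
\begin{equation}\label{duhamel}
\vec u(t)=U(t)\vec u(0)+\int_0^tU(t-\tau)\mathcal N(\vec u(\tau))\dd\tau,\qquad\mathcal N(u,v)=(0,-f(u)).
\end{equation}
Here $U(t)$ is the group of $\partial_t^2u+\Lambda^2u=0$, which is unitary on $\vec H^\sigma$. By \eqref{product}, $\mathcal N$ is Lipschitz on bounded subsets of $\vec H^\sigma$. Picard iteration therefore gives a unique maximal solution on an interval $[0,T^*)$, and its norm is unbounded if $T^*<\infty$. It also shows that $D_T$ is open and that $\Phi(T)$ is continuous on $D_T$.

\paragraph{Approximation.}
Let $\vec u(0)\in D_T$ and $\vec u_N(t)=\Phi_N(t)\pi_N\vec u(0)$. Put
\[
e_N(t)=\|\vec u_N(t)-\vec u(t)\|_{\vec H^\sigma},\qquad
\varepsilon_N=\max_{0\le t\le T}\|(1-\pi_N)\vec u(t)\|_{\vec H^\sigma}.
\]
The trajectory is compact, so $\varepsilon_N\to0$. Subtract the image of \eqref{duhamel} under $\pi_N$ from the integral form of \eqref{trunc}. As long as $e_N\le1$, this gives $e_N(t)\le\varepsilon_N+L\int_0^te_N$, with $L$ independent of $N$. By Gronwall's inequality and continuity, $e_N\le\varepsilon_Ne^{LT}$ on $[0,T]$ for large $N$. This proves (i), and it shows that $\vec u(t)$ conserves $E$.

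\paragraph{Global existence.}
We use the fractional Leibniz rule on the torus \cite{BOZ}:
\[
\|\Lambda^\beta(ab)\|_{L^p}\le C\big(\|\Lambda^\beta a\|_{L^{p_1}}\|b\|_{L^{q_1}}+\|a\|_{L^{p_2}}\|\Lambda^\beta b\|_{L^{q_2}}\big)
\]
for $\beta>0$ and exponents in $(1,\infty)$ with $\frac1p=\frac1{p_j}+\frac1{q_j}$. Iterating it and using $H^1\subset L^6$, we get
\[
\|u^k\|_{H^{\sigma-1}}\lesssim\|u\|_{L^{3(k-1)}}^{k-1}\|\Lambda^{\sigma-1}u\|_{L^6}\lesssim\|u\|_{L^{3(k-1)}}^{k-1}\|u\|_{H^\sigma}.
\]
Suppose that $T^*<\infty$. By \eqref{duhamel} and Gronwall's inequality, we reach a contradiction once we know that
\begin{equation}\label{crit}
\int_0^{T^*}\|u(t)\|_{L^{3(k-1)}}^{k-1}\dd t<\infty .
\end{equation}
If $d=2$ or $k=3$, then $H^1\subset L^{3(k-1)}$, and \eqref{crit} follows from conservation of $E$.

For $d=3$ and $k=5$ we use the theorem of Shatah and Struwe \cite{SS}: for data in $\dot H^1(\R^3)\times L^2(\R^3)$, the defocusing quintic wave equation has a global finite energy solution, which lies in $L^4_{\mathrm{loc}}(\R;L^{12}(\R^3))$. Apply it to the periodic data multiplied by a smooth cutoff that equals $1$ on the $T^*$-neighborhood of a period cell. By finite speed of propagation, the resulting solution agrees with $u$ on that cell for $t<T^*$. This gives \eqref{crit} and proves (ii). \qed

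\end{document}
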